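# A Dimension Threshold for Approximating Minimum Consistent Subset

Claude

*Autonomous unpublished manuscript*

**Abstract.** A consistent subset of a labeled point set is a subset from which the nearest-neighbor rule recovers every label. Finding a smallest one is Hart's Minimum Consistent Subset (MCS) problem. Its exact complexity has been mapped in detail, but the known inapproximability factors are subpolynomial and concern non-Euclidean metrics.

We show that MCS is essentially inapproximable for two-colored points in three-dimensional Euclidean space. For every $\varepsilon>0$, it is NP-hard to discard more than an $\varepsilon$-fraction of the $n$ points, even when $n^\varepsilon$ of them form a consistent subset. Unless NP has quasi-polynomial algorithms, the same holds when $2^{(\log n)^\varepsilon}$ points suffice. Both bounds also hold for unweighted graphs of diameter two. The plane behaves differently: if $k$ points suffice there, then a consistent subset of size $k^{O(\log k)}$ can be found in expected quasi-polynomial time.

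## 1 Introduction

A nearest-neighbor classifier stores its training set, so its memory use and query time grow with the data. A natural remedy is to keep only enough points to reproduce all training labels. Hart [14] formalized this task in 1968, and it is also known as *nearest-neighbor condensation*.

> **Minimum Consistent Subset (MCS)**
> **Input:** A set $P$ of $n$ colored points in a metric space.
> **Task:** Find a smallest $S\subseteq P$ such that every $p\in P$ has a nearest point in $S$ of its own color.

Such a set $S$ is *consistent*, and $\mathrm{opt}$ denotes the minimum size of one.

**Exact Algorithms.** MCS is NP-hard in the Euclidean plane [22], even with two colors [16]. In the plane it can be solved in time $n^{O(\sqrt{\mathrm{opt}})}$ [4], and Chitnis [6] proved parameterized lower bounds in every fixed dimension $d\ge2$. For graph metrics, Ganian, Vasilakis and Wietheger [9] recently gave algorithms and matching conditional lower bounds in terms of treewidth, treedepth and vertex cover number. They close by asking about approximation.

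**Approximation.** Gottlieb, Kontorovich and Nisnevitch [10] compute a consistent subset of size $\lceil1/\gamma\rceil^{\mathrm{ddim}+1}$. Here $\mathrm{ddim}$ is the doubling dimension, and $\gamma$ is the smallest distance between differently colored points divided by the diameter. They also show that a ratio of $2^{(\mathrm{ddim}\cdot\log(1/\gamma))^{1-o(1)}}$ is NP-hard; see [8] for an extension. Their reduction builds a special metric from Label Cover, and its gap is $n^{o(1)}$. On unweighted graphs, a logarithmic ratio is NP-hard [2]. To our knowledge, even an approximation scheme had not been excluded in Euclidean spaces of fixed dimension.

**Our Contributions.** Our main result is that, already in three dimensions, no efficient algorithm can guarantee much more than keeping the whole training set. We write QP for deterministic time $2^{(\log n)^{O(1)}}$.

**Theorem 1.** *Fix $\varepsilon>0$, and consider two-colored sets of $n$ points in $\mathbb Z^3$ with coordinates bounded by $n^{O(1)}$, under the Euclidean distance.*

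*(a) It is NP-hard to distinguish $\mathrm{opt}\le n^\varepsilon$ from $\mathrm{opt}\ge(1-\varepsilon)n$.*

*(b) Unless $\mathrm{NP}\subseteq\mathrm{QP}$, no quasi-polynomial algorithm distinguishes $\mathrm{opt}\le2^{(\log n)^\varepsilon}$ from $\mathrm{opt}\ge(1-\varepsilon)n$.*

First, part (a) shows that MCS is NP-hard to approximate within $n^{1-\varepsilon}$, so the trivial ratio $n$ has the optimal exponent. Our instances have $\gamma\ge n^{-O(1)}$ and constant doubling dimension. Hence the hardness factor of [10] improves to $2^{\Omega(\mathrm{ddim}\cdot\log(1/\gamma))}$, which matches their algorithm up to the constant in the exponent.

Second, part (b) excludes quasi-polynomial algorithms that return $\mathrm{opt}^{(\log\mathrm{opt})^{O(1)}}$ points. We give such an algorithm in the plane.

**Theorem 2.** *There is a zero-error randomized algorithm that, given $n$ points in $\mathbb Q^2$ with any number of colors and $k=\mathrm{opt}\ge2$, returns a consistent subset of size $k^{O(\log k)}$ using an expected number of $n^{O(\log n\log k)}$ operations.*

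Thus, for $\varepsilon<1/2$, the gap problem of Theorem 1(b) is solvable in the plane in expected quasi-polynomial time. Unless all of NP is solvable in such time, three is the smallest dimension in which that problem is hard.

Finally, we answer the question of [9] for general graphs.

**Theorem 3.** *Both parts of Theorem 1 hold for two-colored unweighted graphs of diameter two.*

The following table summarizes the results.

| Metric | Previously known | This paper |
|---|---|---|
| $\mathbb R^2$ | exact in time $n^{O(\sqrt k)}$ | size $k^{O(\log k)}$ in quasi-polynomial time |
| $\mathbb R^3$ | hard to solve exactly | ratio $n^{1-\varepsilon}$ and size $k^{(\log k)^{O(1)}}$ are hard |
| Unweighted graphs | logarithmic ratio is hard | as in $\mathbb R^3$ |

**Broader Related Work.** Our lower bounds pass through minimum satisfying assignments of dual-Horn formulas [15], which are closely related to those of monotone circuits [1, 7, 11]. From this literature we borrow self-composition [1] and Umans' use of dispersers [21]. Decoding an assignment from short lists of local views goes back to the combinatorial gap theorems of [3, 12], and our recursive use of hashing resembles Merkle's hash trees [20]. Point sets that must be selected entirely or not at all appear in [10].

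Our algorithm uses the fact that random paths in the plane must cross, as in separator arguments [5, 19], together with Littlestone's multiplicative updates [17].

## 2 Preliminaries

Logarithms are binary, and $[n]=\{1,\dots,n\}$.

**Consistent Subsets.** Points of $S$ are *selected*. A point is *satisfied* if some nearest selected point has its color. Some authors require that all nearest selected points have its color; we then call $S$ *strictly consistent*. Theorems 1 and 2 hold under both conventions.

**Implication Systems.** An *implication system* consists of *items* and *rules* $u\Rightarrow v_1\vee\dots\vee v_r$ with $r\ge1$. The item $u$ is the *premise* of the rule, and the $v_i$ are its *options*. Some items are designated as *outputs*. The *size* of the system is its number of items plus the total length of its rules.

A set $X$ of items is *closed* if every rule with premise in $X$ has an option in $X$. Its *cost* is $|X|$ plus the number of rules with premise in $X$.

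**Tools.** We use three known results.

**Fact A** (van Kampen–Flores [18, Theorem 5.1.1]). *Under every continuous map of $K_5$ into the plane, the images of some two vertex-disjoint edges intersect.*

**Fact B** ([13, Theorem 3.3]). *For $N\le K\le4^N$, one can construct in time $N^{O(1)}$ an indexed family $\mathcal H$ of at least two $\mathbb F_2$-linear maps from $\{0,1\}^N$ to $\{0,1\}^{O(\log K)}$ such that*
$$\sum_{h\in\mathcal H}|h(G)|\ge\tfrac34|\mathcal H||G|\qquad\text{whenever }|G|\le K.$$

The cited theorem concerns polynomials $f$ of degree less than $N$ over $\mathbb F_q$. For $y\in\mathbb F_q$, it sets $h_y(f)=((f^{b^i}\bmod E)(y))_{0\le i<m}$, where $E$ is irreducible of degree $N$. It proves $\sum_y|h_y(G)|\ge(q-(N-1)(b-1)m)|G|$ for $|G|\le b^m$. We take $b$ to be the least power of two with $b\ge4N\log K$, and set $q=b^2$ and $m=\lceil\log K/\log b\rceil$. The maps are linear because $b$ and $q$ are powers of two.

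If $1\le|G|\le K$, then some $h\in\mathcal H$ has $|h(G)|>|G|/2$. This map *isolates* some $g\in G$: no other element of $G$ has the value $h(g)$.

**Fact C** (the extractors of [13, Theorem 1.5]). *Let $s$ be a power of two and $\ell\ge2\log s$. One can assign to each string in $\{0,1\}^\ell$ a non-empty set of neighbors in $[s]$, computable in time $(\ell N)^{O(1)}$, such that any $s^2$ strings together have at least $(1-1/N)s$ neighbors.*

## 3 An Approximation Algorithm in the Plane

The algorithm tentatively selects a small set $U$ that breaks an unknown optimal solution into small pieces. Selecting $U$ may misclassify some points, and we try to repair these errors recursively. If the errors caused by some $u\in U$ cannot be repaired, then $u$ is not in the optimal solution and can be discarded.

For each $p\in P$, fix a linear order $<_p$ on $P$ by distance from $p$, breaking ties in favor of the color of $p$. For strict consistency, break ties against that color. A *spoke* is a pair $(z,p)\in P\times P$, drawn as the segment $zp$.

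- The spoke is a *demand* of $z$ if $z$ and $p$ have different colors. A set *meets* this demand if it contains some $u<_pz$.
- A set $U$ *cuts* the spoke if it contains some $u\le_pz$. Otherwise the spoke is *intact* with respect to $U$.

A non-empty set is consistent exactly when it meets all demands of its own elements.

**Lemma 4.** *If the segments of $(z,p)$ and $(z',p')$ intersect, then $\{z'\}$ cuts the first spoke or $\{z\}$ cuts the second.*

*Proof.* This is immediate if $z=z'$ or $p=p'$, so assume neither holds. Let $w$ be a common point, and assume by symmetry that $|z'w|\le|zw|$. Then $|z'p|\le|z'w|+|wp|\le|zp|$, and we are done unless equality holds throughout.

In that case $|z'w|=|zw|$, and $w$ lies on both $zp$ and $z'p$. Since $z\ne z'$, this forces $w=p$. The same argument with the roles exchanged gives $|zp'|<|z'p'|$ or $w=p'$, and the latter is excluded. ∎

An *$r$-walk in $A\subseteq P$* is a sequence $z_0,p_1,z_1,\dots,p_r,z_r$ with $z_i\in A$ and $p_i\in P$, where repetitions are allowed. The $z_i$ are its *origins*. The walk is intact if all spokes $(z_{i-1},p_i)$ and $(z_i,p_i)$ are intact.

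The *ball* around $z$ is the set of endpoints of intact $r$-walks starting at $z$. The spoke $(z,z)$ is intact for $z\notin U$, so shorter intact walks can be padded to length $r$.

**Lemma 5.** *Given $A\subseteq P$, positive integer weights $\mu$ on $P$, and $1\le r\le n$, one can find in expected polynomial time a set $U\subseteq A$ of size $O(r^2\log n)$ with respect to which every ball has weight at most $\mu(P)/10$.*

*Proof.* Normalize $\mu(P)=1$ and start with $U=\varnothing$. Let $\nu(x,y)$ be the number of intact $2r$-walks from $x$ to $y$, and put
$$\Phi=\sum_{x,y\in A}\mu(x)\mu(y)\ln(1+\nu(x,y)).$$
Then $0\le\Phi\le O(r\log n)$.

Suppose that some ball $Y$ has weight more than $1/10$. Then $\nu(x,y)\ge1$ for all $x,y\in Y$. Sample a walk by drawing $x,y\in Y$ independently in proportion to $\mu$, and then drawing a uniformly random intact $2r$-walk between them.

Now draw five such endpoints and one such walk for each pair of them. By Fact A, one of the 15 pairs of vertex-disjoint edges of $K_5$ receives intersecting walks. The two walks of each such pair are independent samples. By Lemma 4 and symmetry, the origins of one sample cut a spoke of an independent sample with probability at least $1/30$.

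Consequently, with probability at least $1/60$, a sampled walk has the property that its origins cut a fresh sample with probability at least $1/60$. Walks can be counted by dynamic programming, so we can both sample them and test this property. We find a walk with the property and add its $2r+1$ origins to $U$.

If this cuts a fraction $f$ of the intact walks between $x,y\in Y$, then $\ln(1+\nu(x,y))$ drops by at least $f/2$. Hence $\Phi$ drops by at least $\frac1{100}\cdot\frac1{120}$. The process therefore ends after $O(r\log n)$ steps. ∎

**Proof of Theorem 2.** A *repair of $z$ over $F\subseteq P$* is a set $Z\subseteq P$ containing $z$ such that $Z\cup F$ meets all demands of the elements of $Z$. Repairs over $\varnothing$ are consistent subsets.

We describe a procedure $\mathrm{Repair}(F,z,k)$ that either fails or returns a repair. It succeeds whenever a repair of size at most $k$ exists. For $k=0$ it fails.

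**The Procedure.** Start with $A=P$ and unit weights $\mu$. In each round, compute $U$ by Lemma 5 with $r=k$, and add $z$ to $U$; this only shrinks the balls. Then branch over the following steps.

- *Reweight.* Choose one of the at most $n$ balls and double the weights of its elements. Each branch may take this step at most $3\log n$ times.
- *Test.* Call $\mathrm{Repair}(F\cup U,y,\lfloor k/2\rfloor)$ for every $y\in P$, and let $Y$ be the set of points for which the call succeeds. For each $u\in U$, use the greedy set cover algorithm to seek a set $Y_u\subseteq Y$ meeting those demands of $u$ that $F\cup U$ does not meet. The point $u$ *passes* if this succeeds with $|Y_u|\le k(1+\ln n)$.

If all points pass a Test step, return the union of $U$ and the repairs found for $\bigcup_uY_u$. This is a repair of $z$ over $F$. Otherwise pick a point $u$ that did not pass. If $u=z$, abandon the branch; if not, delete $u$ from $A$.

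**Correctness.** Let $O$ be a repair of $z$ over $F$ with $|O|\le k$. Consider the branch that reweights a ball containing more than $k/2$ points of $O$ whenever there is one, and otherwise tests.

After $j$ reweightings, the geometric mean of the weights on $O$ is at least $2^{j/2}$, while $\mu(P)\le1.1^jn$. Hence $j\le3\log n$, and the branch is permitted.

We claim that $O\subseteq A$ throughout this branch. Consider a Test step and a point $y\in O\setminus U$. Let $O_y$ consist of the points reachable from $y$ by intact walks in $O$. It lies in the ball around $y$, so $|O_y|\le k/2$.

Moreover, $O_y$ is a repair of $y$ over $F\cup U$. Indeed, let $(x,p)$ be a demand of $x\in O_y$ that $F\cup U$ does not meet. Then $(x,p)$ is intact, and some $x'\in O$ has $x'<_px$. The spoke $(x',p)$ is intact as well, so $x'\in O_y$.

By induction on $k$, we get $O\setminus U\subseteq Y$. For $u\in O\cap U$, the set $O\setminus U$ meets all remaining demands of $u$, so the greedy algorithm makes $u$ pass. Thus no point of $O$ is deleted, and the branch is never abandoned. Every unsuccessful test shrinks $A$, so the branch eventually returns a repair.

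**Size and Runtime.** The maximum output size $g(k)$ satisfies $g(0)=0$ and
$$g(k)\le O(k^2\log n)\cdot\bigl(1+k(1+\ln n)\,g(\lfloor k/2\rfloor)\bigr).$$
Hence $g(k)\le(k\log n)^{O(\log k)}$ for $k\ge2$.

Each branch has $O(n)$ rounds, of which at most $3\log n$ reweight. One call therefore explores $n^{O(\log n)}$ rounds, and the whole recursion takes $n^{O(\log n\log k)}$ operations in expectation.

Finally, we first try all subsets of size at most $\log n$, in increasing order of size. If none is consistent, we run $\mathrm{Repair}(\varnothing,z,k)$ for all $z$ and $k=1,2,\dots$ until a call succeeds. This happens at the latest for $k=\mathrm{opt}>\log n$, which gives the claimed bounds. ∎

## 4 Ruling Out Approximation in Three Dimensions

We first create a gap for implication systems and then realize these systems by point sets. The idea behind the gap is that a closed set with few outputs can describe only few assignments to a block of variables. One hash value then pins down one of them, and we merge blocks along a binary tree.

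By padding, we may assume that the number $N$ of variables is a sufficiently large power of two.

**Lemma 6.** *There is an integer constant $c$ with the following property. Given a 3-CNF formula $\varphi$ on $N$ variables and a power of two $s$ with $N\le s\le2^N$, one can construct systems $\mathcal I_a$ and $\mathcal I_b$ of sizes at most $s^c$ and $s^{c\log N}$, each in time polynomial in its size bound. Each system has $s$ outputs and a root item, and satisfies:*

1. *If $\varphi$ is satisfiable, some closed set contains the root and between $1$ and $N^c$ outputs. In $\mathcal I_b$, this set has cost at most $N^{c\log N}$.*
2. *If $\varphi$ is unsatisfiable, every closed set containing the root contains at least $(1-1/N)s$ outputs.*

*Proof.* Let $K=s^2$, and take $\mathcal H$ from Fact B.

**Construction.** The two systems differ only in a number $t$ and a family $\Lambda$ of linear maps.

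- For $\mathcal I_b$, let $t=5\log N+4$ and $\Lambda=\mathcal H$.
- For $\mathcal I_a$, let $t=6$. Let $\Lambda$ consist of $\mathcal H$ and the maps $x\mapsto\sum_ix_i\beta^i$ for $\beta\in\mathbb F_{NK^2}$. Two distinct strings collide for at most $N$ values of $\beta$. Hence, for every set of at most $K$ strings, some map in $\Lambda$ is injective on it.

For a dyadic interval $J\subseteq[N]$, let $x_J$ be $x$ with all coordinates outside $J$ set to zero. A *query* is either an index $i$, which $x$ answers by $x_i$, or a pair $(J,h)$ with $h\in\Lambda$, which $x$ answers by $h(x_J)$.

A *view* is a set of at most $t$ query–answer pairs such that some $x\in\{0,1\}^N$ gives all these answers. This can be checked by Gaussian elimination. A view is *marked* if it consists of a single pair whose query is $(J,h)$ with $h\in\mathcal H$.

The items are the views and the outputs $1,\dots,s$. The root is the empty view. The rules are as follows.

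- *Forgetting:* every view implies each view obtained by deleting one pair.
- *Extension:* for every view of size less than $t$ and every further query, the view implies the disjunction of all its extensions by that query.
- Every view whose answers to index queries falsify a clause implies each output.
- Every marked view, encoded by $O(\log s)$ bits, implies each of its neighbors from Fact C.

The system has size $s^{O(t)}$.

**Completeness.** Given a satisfying assignment, take all views that agree with it and the outputs that they imply. This set is closed. It contains at least one and at most $2N|\mathcal H|$ marked views, and hence between $1$ and $N^{O(1)}$ outputs. In $\mathcal I_b$ there are only $N^{O(1)}$ queries, so the cost is $N^{O(t)}$.

**Soundness.** Let $X$ be a closed set that contains the root and fewer than $(1-1/N)s$ outputs. Then $X$ contains no falsifying view and fewer than $K$ marked views. We show that $\varphi$ is satisfiable. From now on, all views are taken from $X$. By Fact B:

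$(*)$ If $X$ contains the view answering $(J,h)$ by $h(g)$ for all $g\in G$ and $h\in\mathcal H$, then $|G|<K$.

A query is *inside* $J$ if it is an index in $J$ or has the form $(J',h)$ with $J'\subseteq J$. Let $g$ be a string supported on $J$. A view *$\ell$-commits to $g$ on $J$* if every view of size at most $\ell$ containing it answers its queries inside $J$ as $g$ does. Commitments are inherited by extensions.

Let $J_1,J_2$ be the halves of $J$, and let $\ell\le t$. Then:

$(**)$ A view that $\ell$-commits to $g_1$ on $J_1$ and to $g_2$ on $J_2$ also $(\ell-2)$-commits to $g_1+g_2$ on $J$.

Indeed, to check an answer to $(J,h)$, extend by $(J_1,h)$ and $(J_2,h)$ and use linearity.

**Claim 6.1.** *In $\mathcal I_b$, let $|J|=2^j$ and $\ell=t-5j$. Every view $\pi$ of size less than $\ell$ has an extension by at most one pair that $\ell$-commits to some string on $J$.*

*Proof.* We use induction on $j$. For $j=0$, extend by the index query.

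For $j>0$, call a view a *witness for $g$* if it has size at most $\ell+2$ and $(\ell+3)$-commits to $g$ on $J$. By the induction hypothesis for both halves and $(**)$, every view of size at most $\ell$ extends to a witness.

Let $G\ne\varnothing$ be the set of strings that have a witness containing $\pi$. For $g\in G$ and $h\in\mathcal H$, extend such a witness by $(J,h)$ and then forget. This shows that
$$\pi_{g,h}=\pi\cup\{((J,h),h(g))\}$$
belongs to $X$. Forgetting further and applying $(*)$ gives $|G|<K$. Hence some $h\in\mathcal H$ isolates some $g\in G$.

Consider a view $\pi'\supseteq\pi_{g,h}$ of size at most $\ell$. It extends to a witness for some $g'\in G$, so it answers its queries inside $J$ as $g'$ does. In particular $h(g')=h(g)$, and so $g'=g$. Thus $\pi_{g,h}$ is the required extension. ◁

**Claim 6.2.** *In $\mathcal I_a$, every $J$ has a query $Q_J$ such that each one-pair view with query $Q_J$ $6$-commits to some string on $J$.*

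*Proof.* For $|J|=1$, take the index query. Otherwise, by induction and $(**)$, every view answering $Q_{J_1}$ and $Q_{J_2}$ $4$-commits on $J$ to a string determined by these two answers. Let $G$ be the set of these strings.

Extending the two-pair views by $(J,h)$ and forgetting, we get $|G|<K$ from $(*)$. Choose $h\in\Lambda$ injective on $G$, and put $Q_J=(J,h)$.

A view of size at most two containing $(Q_J,a)$ can be extended by $Q_{J_1}$ and $Q_{J_2}$. It therefore answers its queries inside $J$ as the unique $g\in G$ with $h(g)=a$ does. By forgetting, the same holds for all larger views containing $(Q_J,a)$. ◁

In both systems, some view of size at most one thus $4$-commits to a string $x$ on $[N]$. Extend it by the variables of any clause. The resulting view agrees with $x$ and does not falsify the clause. Hence $x$ satisfies $\varphi$. ∎

Next we make the size of the system nearly linear in its number of outputs.

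**Lemma 7.** *Fix $\delta>0$. From $\varphi$ one can construct an integer $\kappa\ge N$ and a system with $M$ outputs and size at most $\kappa M$, in which every item is a premise, such that:*

1. *If $\varphi$ is satisfiable, some closed set of cost at most $\kappa$ contains an output.*
2. *Otherwise, every non-empty closed set contains $(1-o(1))M$ outputs.*

*This can be done (a) in polynomial time with $\kappa\le M^\delta$, or (b) in quasi-polynomial time with $\kappa\le2^{(\log M)^\delta}$.*

*Proof.* We arrange systems from Lemma 6 in a tree with $T$ levels. Each output of a copy on one level implies the root of a fresh copy on the next level. Only the $M$ outputs of the last level remain outputs. Finally, every item implies the topmost root.

If $\varphi$ is unsatisfiable, every non-empty closed set contains at least $(1-1/N)^TM$ outputs. If $\varphi$ is satisfiable, we use the closed set from Lemma 6 in each copy that is reached. At most $TN^{cT}$ copies are reached. Let $a$ be a sufficiently large integer constant.

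For (a), use $T=a$ levels of $\mathcal I_a$ with $s=N^a$. Then $M=N^{a^2}$, and $\kappa=N^{3ca}=M^{3c/a}$ suffices.

For (b), put $\lambda=c\log N$. For $j=\lceil a\log\log N\rceil,\dots,1,0$, from top to bottom, use $2\lambda$ levels of $\mathcal I_b$ with $s=N^{2^j}$. Then $T=O(\log N\log\log N)$ and $\log^aN\le\log M\le O(\log^{a+2}N)$.

A copy with $j\ge1$ has size at most $(N^{2^{j-1}})^{2\lambda}$, which is at most the number of final outputs below it. A copy with $j=0$ has size at most $N^\lambda$. So the total size is $O(TN^\lambda M)$, and the cost in the satisfiable case is $O(TN^{cT+\lambda})$. Hence $\kappa=2^{\log^3N}\le2^{(\log M)^{3/a}}$ suffices. ∎

We now turn to geometry. The starting point is the classical fact that, for points on two skew lines, every pair from different lines is a Delaunay edge. We record the resulting distance comparisons in a *blueprint*, which consists of:

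- *blue sites*, given by numbers $b$, including the *heavy* sites $0,\dots,M-1$, with $b\ge2M$ for all others;
- *red sites*, given by pairs $(a,d)$;
- *tests* $(x,y,\tau)$, each colored red or blue.

All these numbers are multiples of $1/R$ and have absolute value at most $R$, for an integer $R\ge100$. In the test $(x,y,\tau)$, the *scores* of a blue and a red site are
$$(y-b)^2\qquad\text{and}\qquad(x-a)^2+d^2-2dy+\tau,$$
respectively. A set of sites *passes* a test if all its sites of minimum score have the color of the test. It *fails* the test if none of them does.

**Lemma 8.** *Given a blueprint with $m$ sites and tests in total and an integer $W\ge2$, one can construct in time $(mRW)^{O(1)}$ a two-colored set $P\subset\mathbb Z^3$, with coordinates bounded by $(RW)^{O(1)}$ and $WM\le|P|\le WM+O(m+\log R)$, such that:*

1. *If a set $X$ of sites contains a heavy site and a red site and passes all tests, then $P$ has a strictly consistent subset of size at most $W|X|$.*
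2. *If $S\subseteq P$ is consistent and $|S|<WM$, then some set of sites fails no test and contains between $1$ and $|S|/W$ heavy sites.*

*Proof.* Add $10R$ to every $a$ and every $x$, which changes no score. Then add $\xi=1/(5R^3)$ to the $x$-value of every blue test. This changes scores by less than $R^{-2}$, so it preserves all strict inequalities between red and blue scores. Now $a,x\in[9R,12R]$, and the $x$-values of differently colored tests differ by at least $\xi$.

**Construction.** Let $H=200R^3$ and $\eta=1/100$.

*Sites and tests.* Place red sites at $(a,d,H)$ and blue sites at $(0,b,-H)$. Place each test, in its own color, at $(x,y,z)$ with $z=(y^2-x^2-\tau)/(4H)$. Then $|z|<1$. Expanding the squares shows that, for a test and a site of either color,
$$\text{squared distance}=\text{score}+x^2+(z+H)^2.\tag{1}$$

*Columns.* Extend each heavy site $i$ to a *column* of points $(0,i,-H-j\eta)$ for $0\le j<W$. These are blue for even $j$ and red for odd $j$.

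*Fuse.* The *fuse* is a sequence of alternately colored points whose purpose is to penalize the selection of tests. Its blue points have height $-H$, and its red points have height $-H-\eta$. Their first two coordinates run through
$$\bigl(\tfrac14,\tfrac j{16}\bigr)\ \text{ for }j=16(M-1),\dots,1,0,\qquad\text{then}\qquad\bigl(\tfrac14(\tfrac54)^j,0\bigr)\ \text{ for }j=1,2,\dots$$
The fuse ends at the first point whose first coordinate $u$ satisfies $9Ru\ge H^2$.

The fuse has $O(M+\log R)$ points. All coordinates have a common denominator $R^{O(1)}$, which we clear at the end.

**Distances from the Fuse.** Consider a fuse point with first coordinate $u$, so that $9Ru<1.25H^2$.

- (F1) Its squared distance to any blue site or column point is at least $u^2$. For blue sites it is at most $u^2+5R^2$.
- (F2) Its squared distance to any red site is at least $u^2-24Ru+4H^2\ge u^2+H^2/2$.
- (F3) If it is one of the last two fuse points, then every test is at distance less than $u$ from it. Of two differently colored tests, the one with larger $x$ is strictly closer.

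To verify (F3), let the fuse point have height $-H'$. Its squared distance to a test is $u^2-2ux+H'^2+E$, where $E=x^2+y^2+z^2+2zH'$ and $|E|\le75R^2$. Since $9Ru\ge0.8H^2$, we have $2ux\ge1.6H^2$ and $2u\xi>150R^2$. Both assertions follow.

**Claim 8.1.** *A consistent subset contains all or none of each column, and all or none of the fuse. If it contains the fuse, then it contains every column.*

*Proof.* For the first assertion, it suffices to show that each point of such a sequence is strictly closer to its neighbors in the sequence than to all other points of $P$. An unselected point with a selected neighbor is then unsatisfied. For columns this is clear.

A fuse point with first coordinate $u$ is within distance $\sqrt{u^2/16+\eta^2}<0.26u$ of its neighbors. All other fuse points are at distance more than $0.28u$: for $u\le5/16$ they are at distance at least $\sqrt2/16$, and for larger $u$ at distance at least $0.36u$. Sites and column points are at distance at least $u$. Tests are at distance at least $\max(u-12R,H-1)\ge u/2$.

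Now suppose that the fuse is selected and column $i$ is not. The top two points of this column have the same unique nearest selected point, namely the fuse point at $(1/4,i)$, because $\eta^2<1/256$. They have different colors, so one of them is unsatisfied. ◁

**Correctness: Part 1.** Select the sites of $X$ and the columns of its heavy sites. We check that all nearest selected points have the right color.

A red site is closer to a selected red site than to any point of height at most $-H$. A non-heavy blue site is closer to the top of a selected column than to the rest of that column or to any red site.

Consider a column point or a fuse point. Its second coordinate differs by less than $M$ from that of a selected column, and by more than $M$ from that of every non-heavy blue site. Red sites are farther still, by their height or by (F1) and (F2). Its nearest selected points are therefore column points of its own height, and these have its color.

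Finally, a test is closer to the top of a column than to the rest of it. By (1), its nearest selected points are the sites of minimum score in $X$, and these have its color.

**Correctness: Part 2.** By Claim 8.1, $S$ contains no fuse point. Suppose that it contains a test. By (F1)–(F3), all nearest selected points of the last two fuse points would then have the color of a selected test with largest $x$. This is impossible, because these two fuse points have different colors.

Hence $S$ consists of sites and complete columns. It contains a blue point. If it contained no column, then a red fuse point would be unsatisfied by (F1) and (F2). So $S$ contains between $1$ and $|S|/W$ heavy sites, and by (1) its sites fail no test. ∎

It remains to express an arbitrary implication system as a blueprint. Tests can enforce any implications from a widely spaced group of sites to a much more tightly spaced group of the other color. We chain three such steps, and use one additional red site to return from the finest scale to the coarsest.

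**Proof of Theorem 1.** Take the system from Lemma 7 with $\delta=\varepsilon/4$. Let $L\le\kappa M$ be its size, and number its rules $e=1,2,\dots$

**Construction.** Put
$$B=4L,\qquad\theta=\tfrac12B^{-10},\qquad d_0=\tfrac12B^{11},\qquad y_0=\frac{d_0^2-B^6/4-\theta}{2d_0}.$$
Give the outputs the numbers $b_v=0,\dots,M-1$, and give the other items distinct integers $b_v\in[2M,3L)$. We create a *default* red site $(0,d_0)$ and four layers of sites. All red sites in the layers have $d=0$.

| Layer | Color | One site for each | Position | Spacing at least | Diameter less than |
|---|---|---|---|---|---|
| 1 | blue | item $v$ | $b_v$ | $1$ | $B$ |
| 2 | red | item $v$ | $B^4+b_vB^{-2}$ | $B^{-2}$ | $B^{-1}$ |
| 3 | blue | rule $e$ | $y_e=y_0+e^2B^{-5}$ | $B^{-5}$ | $B^{-3}$ |
| 4 | red | $j$-th option of rule $e$ | $eB^3+jB^2$ | $B^2$ | $B^4/2$ |

Distinct layers of the same color are at least $B^4/2$ apart. We introduce *links*, each from a source site to a target site:

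- from each option in layer 4 to the corresponding item in layer 1;
- from each item in layer 1 to the same item in layer 2;
- from each item in layer 2 to each rule that has it as premise.

A link between the red position $a$ and the blue position $b$ receives a test of the color of its target. This test is $(a,b,\theta)$ if it is blue, and $(a,b,-\theta)$ if it is red. In addition, each rule $e$ receives the red test $(eB^3,y_e,-B^6/4)$.

This is a blueprint with $R=B^{22}$ and $O(L)$ sites and tests. We apply Lemma 8 with $W=\kappa^2$.

**Observation on Scores.** The parameters are chosen so that, for every rule $e$,
$$(eB^3)^2+d_0^2-2d_0y_e-B^6/4=\theta.\tag{2}$$

In the test of rule $e$, the default site therefore has score $\theta$. The blue site of $e$ has score $0$, and all other blue sites have score at least $2\theta$. The options of $e$ lie within $B^3/4$ of $eB^3$ and have negative scores. All remaining red sites lie at least $3B^3/4$ away and have positive scores.

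In a link test, the default site has score at least $B^4$. If the blue end is in layer 1, this follows from $y<B$. If it is in layer 3, it follows from (2) and $x\ge B^4>eB^3$.

The blue end of a link has score $0$ in its test, and the red end has score $\pm\theta$. All other sites have score greater than $\theta$. Thus the target has the unique smallest score, and the source has the unique second smallest.

**Correctness: Satisfiable Formulas.** Take a closed set of cost at most $\kappa$ that contains an output. Choose its items in layers 1 and 2, and the rules with premise in it in layer 3. For each such rule, choose in layer 4 one option from the closed set. Add the default site. This gives at most $2\kappa+1$ sites, including a heavy site and a site in each layer.

The test of a chosen rule is passed because of its chosen option. The test of any other rule is passed because of the default site.

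If the source of a link is chosen, then so is its target, and the test is passed. Otherwise, let $\sigma$ be the listed spacing of the source layer. Every chosen site of the source's color has score at least $\sigma^2$. The target layer has diameter less than $\sigma$ and contains a chosen site, whose score is thus less than $\sigma^2$. So this test is passed too.

By Lemma 8, there is a strictly consistent subset of size at most $3\kappa^3$.

**Correctness: Unsatisfiable Formulas.** Let $S$ be consistent with $|S|<WM$, and let $X$ be the set of sites given by Lemma 8. It fails no test. By the observation on scores, $X$ contains the target of every link whose source it contains, and an option of every rule that it contains.

Hence the items of $X$ in layer 1 form a non-empty closed set. By Lemma 7, this set has $(1-o(1))M$ outputs. Therefore $|S|\ge(1-o(1))WM$.

**Wrap-up.** The number of points is $n=WM+O(\kappa M)=(1+o(1))WM$. For large $N$, unsatisfiable formulas thus give $\mathrm{opt}\ge(1-\varepsilon)n$. Satisfiable formulas give $\mathrm{opt}\le3\kappa^3$. This is at most $n^\varepsilon$ in case (a) of Lemma 7, and at most $2^{(\log n)^\varepsilon}$ in case (b). ∎

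## 5 Unweighted Graphs

In graphs, a universal vertex, as used in [2], can replace both the default site and the fuse. Here ties count in favor of consistency, as in [9].

**Proof of Theorem 3.** Take the system from Lemma 7 with $\delta=\varepsilon/4$, and put $W=\kappa^2$.

**Construction.** For each item $v$, create a red vertex $v$ and an adjacent blue vertex $v'$. Give each output $W$ further blue neighbors, called its *pendants*. For each rule $e\colon u\Rightarrow v_1\vee\dots\vee v_r$, create a blue vertex $t_e$ adjacent to $u$, to $v_1$, and to $v_1',\dots,v_r'$. Finally, add a red vertex $z$ adjacent to all other vertices. The graph has diameter two and $n=(1+o(1))WM$ vertices.

**Correctness: Satisfiable Formulas.** Let $X$ be the closed set from Lemma 7. Select $v$ and $v'$ for all $v\in X$, and all pendants of outputs in $X$. These are at most $3\kappa^3$ vertices.

The vertex $z$ has a selected red neighbor. If $t_e$ has a selected red neighbor, then some option $v_i$ of $e$ is in $X$, so $t_e$ also has the selected blue neighbor $v_i'$. No other unselected vertex has a selected neighbor. A vertex without selected neighbors sees both colors at distance two. Thus all vertices are satisfied.

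**Correctness: Unsatisfiable Formulas.** Let $S$ be consistent. Pendants have no blue neighbors, so each pendant with a selected neighbor is itself selected. In particular, $z\in S$ implies $|S|\ge WM$.

Suppose that $z\notin S$. Then no item has a selected red neighbor, so each item with a selected neighbor is itself selected. If the premise of a rule $e$ is selected, then $t_e$ or some $v_i'$ must be selected, and hence so is $v_1$ or $v_i$.

The selected items therefore form a closed set. It is non-empty because $S$ contains a red vertex. So it contains $(1-o(1))M$ outputs, and $S$ contains all their pendants. We conclude as in the proof of Theorem 1. ∎

## 6 Concluding Remarks

Our results determine the best polynomial-time approximation ratio for MCS up to a factor $n^{o(1)}$, both in graphs and in Euclidean spaces of dimension at least three. In the worst case, even the existence of a very small consistent subset does not help an algorithm to discard a constant fraction of the data.

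The approximability in the plane is not settled. Theorem 2 separates the plane from three-dimensional space, but its bound improves on the trivial one only when $\log\mathrm{opt}=O(\sqrt{\log n})$, and its running time is not polynomial. The main remaining question is whether a consistent subset of size $\mathrm{opt}^{O(1)}$, or even $O(\mathrm{opt})$, can be found efficiently in the plane.
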